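\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{{\mathbb C}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\E{{\mathbf E}}
\def\PP{{\cal P}}\def\HH{{\cal H}}
\def\phi{\varphi}\def\epsilon{\varepsilon}\def\wh{\widehat}
\def\re{{\rm Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}[theorem]{Question}
\newtheorem{quest}{Question}
\newtheorem*{thS}{Theorem S}
\newtheorem*{thIM}{Theorem IM}
\newtheorem*{thSi}{Theorem \v S}
\newtheorem*{thGZ}{Theorem GZ}
\newtheorem*{thB}{Theorem B}

\begin{document}
\title{Sharp Fourier decay for weakly supercyclic multiplication operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin constructed a probability measure $\mu$ on the circle such that $\wh\mu(n)\to0$ and the operator $Mf(z)=zf(z)$ is weakly supercyclic on $L_2(\mu)$. He asked which rates of decay exclude this phenomenon. We prove that a positive non-increasing sequence majorizes the Fourier coefficients of such a measure if and only if it is not square summable. The same holds on $L_p(\mu)$ for $1\leq p\leq2$. For $2<p<\infty$ we show that the critical exponent of power decay is $\min\{1/2,2/p\}$. We also show that neither infinite convolutions of discrete measures nor self-similar measures can serve as examples, which answers another question of Shkarin.
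\end{abstract}

\section{Introduction}

Throughout, $\N$ is the set of positive integers, $\T$ is the unit circle, $\lambda$ is its normalized Lebesgue measure and $\PP$ is the set of Borel probability measures on $\T$. We write $\wh\mu(n)=\int z^n\,d\mu$ for a measure $\mu$ and $\wh f=\wh{f\lambda}$ for a function $f$. The symbol $\|\cdot\|_p$ is reserved for the norm of $L_p(\lambda)$, and $\delta_\zeta$ is the unit mass at $\zeta$. A {\it polynomial} always means a trigonometric polynomial, and it is {\it real} if its values are real.

A bounded operator $T$ on a complex Banach space is {\it weakly supercyclic} if, for some vector $u$, the projective orbit $\{cT^nu:c\in\C,\ n\geq0\}$ is weakly dense. Such a $u$ is a {\it weakly supercyclic vector}. Background can be found in \cite{book,kub}. We study the operator $Mf(z)=zf(z)$ on $L_p(\mu)$, $\mu\in\PP$. For $p=2$ it is the general cyclic unitary operator.

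Bayart and Matheron \cite{bm} found the first weakly supercyclic unitary operators, using continuous measures on Kronecker sets. The Fourier coefficients of those measures do not tend to zero. Shkarin \cite[Theorem~1.2]{shk} then proved the following result.

\begin{thS}
For some $\mu\in\PP$ with $\wh\mu(n)\to0$ as $|n|\to\infty$, the operator $M$ is weakly supercyclic on $L_2(\mu)$.
\end{thS}

His construction gives no rate of decay, and we know of no later result that does. He posed the next two questions \cite[Questions~6.7 and~6.8]{shk}.

\begin{quest}
Can a decay condition weaker than $\sum|\wh\mu(n)|^2<\infty$ prevent $M$ from being weakly supercyclic on $L_2(\mu)$?
\end{quest}

\begin{quest}
Can the measure in Theorem~S be an infinite convolution of discrete probability measures, or a self-similar measure?
\end{quest}

Our main theorem settles Question~1 for all monotone rates.

\begin{theorem}\label{main}
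Let $1\leq p\leq2$ and let $\phi:\N\to(0,\infty)$ be non-increasing. There exists $\mu\in\PP$ such that $M$ is weakly supercyclic on $L_p(\mu)$ and
\begin{equation}\label{dom}
|\wh\mu(n)|\leq\phi(|n|)\quad\text{for all }n\neq0
\end{equation}
if and only if $\sum_{n=1}^\infty\phi(n)^2=\infty$.
\end{theorem}

For example, the coefficients in Theorem~S can be $O((|n|\log|n|)^{-1/2})$. Then $\mu*\mu$ has a square integrable density. Moreover, $M$ is not weakly sequentially supercyclic on $L_2(\mu)$ when $\wh\mu$ vanishes at infinity \cite[Proposition~1.1]{shk}. This gives the following corollary.

\begin{cor}
There is a weakly supercyclic unitary operator $U$, not weakly sequentially supercyclic, such that $U\otimes U$ has purely absolutely continuous spectrum.
\end{cor}

For larger $p$ we determine the critical exponent. It stays at $1/2$ up to $p=4$ and decreases afterwards.

\begin{theorem}\label{power}
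Let $2<p<\infty$ and $s_p=\min\{1/2,2/p\}$.
\begin{itemize}
\item[\rm(i)] If $0<s<s_p$, then there is $\mu\in\PP$ such that $|\wh\mu(n)|\leq|n|^{-s}$ for $n\neq0$ and $M$ is weakly supercyclic on $L_p(\mu)$.
\item[\rm(ii)] If $s>s_p$, $\mu\in\PP$ and $\wh\mu(n)=O(|n|^{-s})$, then $M$ is not weakly supercyclic on $L_p(\mu)$.
\end{itemize}
\end{theorem}

Bayart and Matheron \cite{bm} observed that weak supercyclicity on $L_2(\mu)$ forces $\mu$ to be singular. A stronger statement holds, and it answers both parts of Question~2 negatively.

\begin{prop}\label{rot}
Let $1\leq p<\infty$ and $\mu\in\PP$. If $M$ is weakly supercyclic on $L_p(\mu)$, then $\mu\perp\mu*\delta_\zeta$ for each $\zeta\in\T\setminus\{1\}$. In particular, $\mu\perp\lambda$.
\end{prop}

We call $\mu$ {\it self-similar} if it is the image under $t\mapsto e^{it}$ of a probability measure $\tau$ on $\R$ satisfying $\tau=\sum_{j=1}^k p_j\,\tau\circ S_j^{-1}$, where $p_j>0$ and the $S_j$ are contracting similarities.

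\begin{cor}\label{conv}
Let $\mu\in\PP$ be self-similar or an infinite convolution of discrete probability measures. If $\mu$ is not a point mass, then $M$ is not weakly supercyclic on $L_p(\mu)$ for any $p\in[1,\infty)$.
\end{cor}

The closest classical relative of Theorem~\ref{main} is the theorem of Ivashev-Musatov \cite{im}, which we quote in K\"orner's form \cite{ko3}; see also \cite{lim}.

\begin{thIM}
Let $\phi:\N\to(0,\infty)$ satisfy $\sum\phi(n)^2=\infty$ and, for some $C>1$, $C^{-1}\phi(n)\leq\phi(k)\leq C\phi(n)$ whenever $n\leq k\leq2n$. Then some $\mu\in\PP$ with support of Lebesgue measure zero satisfies $(\ref{dom})$.
\end{thIM}

Theorem~\ref{main} and Proposition~\ref{rot} produce a singular measure satisfying (\ref{dom}) for every positive non-increasing $\phi\notin\ell_2$, with no doubling condition. In this generality one cannot ask for a small support: K\"orner \cite{ko2} found a decreasing $\phi\notin\ell_2$ for which (\ref{dom}) forces the support to be $\T$.

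Section~2 reduces both existence results to the construction of certain polynomials. Proposition~\ref{rot}, Corollary~\ref{conv} and Theorem~\ref{main} are proved in Section~3. The two parts of Theorem~\ref{power} are proved in Sections~4 and~5. Section~6 lists what remains open.

\section{Riesz products and weak density}

Let $2\leq p<\infty$ and $C>0$. We call a real polynomial $Q$ {\it $(p,C)$-admissible} if $\|Q\|_\infty\leq1$ and there are a finite set $A\subset\N$, on which $\wh Q$ does not vanish, and positive numbers $\pi_n$ $(n\in A)$ with sum $1$, such that
\begin{equation}\label{adm}
\|S_\theta\|_p\leq C\ \text{ for each }\theta\in\T^A,\quad\text{where }\
S_\theta(z)=\sum_{n\in A}\frac{\pi_n\theta_n}{\wh Q(n)}\,z^n.
\end{equation}
This condition plays the part of the $p$-sequences of \cite{shk}. Our measures will be generalized Riesz products. These are a standard source of singular measures with small coefficients; see for instance \cite{ow}.

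\begin{prop}\label{riesz}
Let $2\leq p<\infty$, $C>0$ and let $\phi:\N\to(0,\infty)$ be non-increasing. Suppose that for any $\epsilon\in(0,1)$ and $K\in\N$ there are real polynomials $Q,R,D$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(R1)] $Q$ is $(p,C)$-admissible;
\item[\rm(R2)] $|R|\leq D$ on $\T$ and $\wh D(0)\leq\epsilon$;
\item[\rm(R3)] $|\wh Q(n)-\wh R(n)|\leq\phi(K(|n|+1))$ for all $n\in\Z$, and $|\wh D(n)|\leq\phi(K(|n|+1))$ for $n\neq0$.
\end{itemize}
Then there is $\mu\in\PP$ satisfying $(\ref{dom})$ such that $M$ is weakly supercyclic on $L_r(\mu)$ for each $r\in[1,p]$.
\end{prop}

The polynomials $Q$ are responsible for weak supercyclicity. The polynomials $R$ and $D$ improve the decay without changing the measure class, and are needed only for $p>2$.

\begin{proof}
List the polynomials with coefficients in ${\mathbb Q}+i{\mathbb Q}$ and uniform norm at most $1/2$ as $f_1,f_2,\dots$, repeating each infinitely often.

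At step $j$ we first choose an integer $d_j$, as specified below, and put $L_j=3d_j$. We then take $Q_j,R_j,D_j$ from the hypothesis with $\epsilon=2^{-j}$ and $K=3L_j$. Let $A_j$, $\pi_{j,n}$, $S_{j,\theta}$ be the corresponding objects in (\ref{adm}), and set
\begin{align*}
F_j(z)&=1+Q_j(z^{3L_j})\,\re(z^{-L_j}f_j(z)),\\
G_j(z)&=1+D_j(z^{3L_j})+(Q_j-R_j)(z^{3L_j})\,\re(z^{-L_j}f_j(z)).
\end{align*}
The requirements on $d_j$ are:
\begin{itemize}\itemsep=-2pt
\item[(D1)] $d_j\geq j+\deg f_j+\sum_{i<j}(\deg F_i+\deg G_i)$;
\item[(D2)] if $j\geq2$, then $d_j\geq j+(3\max A_{j-1}+1)L_{j-1}$;
\item[(D3)] if $j\geq2$, then each function $|S_{j-1,\theta}(z^{3L_{j-1}})|^p$ is within uniform distance $1$ of a polynomial of degree at most $d_j$.
\end{itemize}
The functions in (D3) form a compact subset of $C(\T)$, so any large $d_j$ will do. By (D2), the $d_j$ increase. Put $v_0=w_0=1$,
$$
v_j=F_1\cdots F_j,\qquad w_j=G_1\cdots G_j,\qquad\rho_j=w_j/v_j.
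$$
We have $1/2\leq F_j\leq3/2$, and $F_j\leq G_j$ by (R2). Thus the $\rho_j$ are continuous and $1\leq\rho_j\leq\rho_{j+1}$.

Let $h$ be a polynomial with $\deg h+\deg f_j\leq d_j$. Writing $e_n=\frac12(z^{-(3n+1)L_j}f_j+z^{-(3n-1)L_j}\overline{f_j})$, we have
\begin{align}
hF_j&=h+\sum_n\wh Q_j(n)e_nh,\label{expF}\\
hG_j&=h+\sum_n\wh D_j(n)z^{-3nL_j}h+\sum_n(\wh Q_j(n)-\wh R_j(n))e_nh.\label{expG}
\end{align}
A term with the factor $z^{-lL_j}$ has its Fourier coefficients supported in $[lL_j-d_j,lL_j+d_j]$. These intervals are disjoint for different $l\in\Z$. In particular, $\wh{hF_j}=\wh h$ on $[-d_j,d_j]$.

It follows that the measures $v_k\lambda$ belong to $\PP$ and converge weak$^*$ to some $\nu\in\PP$. Then $w_jF_{j+1}\cdots F_k\lambda=\rho_jv_k\lambda$ converges to $\rho_j\nu$ as $k\to\infty$. Hence, by (D1),
\begin{equation}\label{low}
\int g\,d\nu=\int gv_j\,d\lambda,\quad\int g\rho_j\,d\nu=\int gw_j\,d\lambda\quad\text{if }\deg g\leq d_{j+1}.
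\end{equation}

{\bf Step 1: weak supercyclicity on $L_r(\nu)$.}
For $n\in A_j$, the function $x_{j,n}=2z^{(3n+1)L_j}/\wh Q_j(n)$ belongs to the projective orbit of the constant $1$. Let $\deg g\leq j$. Using (D2), (\ref{low}) and (\ref{expF}) with $h=gv_{j-1}$, we get
\begin{equation}\label{exact}
\int x_{j,n}g\,d\nu=\int x_{j,n}gv_j\,d\lambda=\int f_jgv_{j-1}\,d\lambda=\int f_jg\,d\nu.
\end{equation}
Next, let $\Psi=|S_{j,\theta}(z^{3L_j})|^p$. Its Fourier coefficients vanish off $3L_j\Z$, whereas $v_{j-1}$ has mean $1$ and degree less than $3L_j$. By (D3) and (\ref{low}),
$$
\int\Psi\,d\nu\leq2+\int\Psi v_j\,d\lambda\leq2+\frac32\int\Psi v_{j-1}\,d\lambda=2+\frac32\|S_{j,\theta}\|_p^p\leq2+\frac32C^p.
$$
So the functions $\sum_n\pi_{j,n}\theta_nx_{j,n}=2z^{L_j}S_{j,\theta}(z^{3L_j})$ are bounded in $L_p(\nu)$, uniformly in $j$ and $\theta$. Let $1/p+1/q=1$. By H\"older's inequality, the seminorms
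$$
N_j(g)=\sum_{n\in A_j}\pi_{j,n}\Bigl|\int(x_{j,n}-f_j)g\,d\nu\Bigr|
=\max_\theta\Bigl|\int\sum_{n\in A_j}\pi_{j,n}\theta_n(x_{j,n}-f_j)g\,d\nu\Bigr|
$$
are uniformly bounded on the unit ball of $L_q(\nu)$. By (\ref{exact}), $N_j$ vanishes on polynomials of degree at most $j$. Since polynomials are dense, $N_j(g)\to0$ for each $g\in L_q(\nu)$.

Fix $f$ from our list, $g_1,\dots,g_m\in L_r(\nu)^*\subseteq L_q(\nu)$ and $\eta>0$. Choose $j$ with $f_j=f$ and $\sum_iN_j(g_i)<\eta$. As the $\pi_{j,n}$ sum to $1$, some $n\in A_j$ satisfies
$$
\sum_{i=1}^m\Bigl|\int(x_{j,n}-f)g_i\,d\nu\Bigr|<\eta.
$$
Thus $f$ is in the weak closure of the projective orbit of $1$. Scalar multiples of such $f$ are norm dense, so $1$ is a weakly supercyclic vector in $L_r(\nu)$.

{\bf Step 2: the measure $\mu$.}
Apply (\ref{expG}) with $h=w_{j-1}$. For $|k|\leq d_j$ we obtain $\wh w_j(k)=(1+\wh D_j(0))\wh w_{j-1}(k)$. In particular, $\wh w_j(0)$ is non-decreasing and bounded by $\prod(1+2^{-i})\leq e$.

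For $|k|>d_j$, either $\wh w_j(k)=0$ or this coefficient comes from a single term, with index $l\in\{3n-1,3n,3n+1\}\setminus\{0\}$ for some $n$. In the latter case $|k|\leq3L_j(|n|+1)$. Since $w_{j-1}\geq0$, (R3) gives
$$
|\wh w_j(k)|\leq\phi(3L_j(|n|+1))\|w_{j-1}\|_1\leq\phi(|k|)\wh w_j(0).
$$
By induction, $|\wh w_j(k)|\leq\phi(|k|)\wh w_j(0)$ for all $j$ and all $k\neq0$.

By (\ref{low}), $\int\rho_j\,d\nu=\wh w_j(0)\leq e$. Hence $\rho_j$ increases to some $\rho\geq1$ in $L_1(\nu)$. Let $\mu$ be the probability measure proportional to $\rho\nu$. Then $\wh\mu(k)=\lim_j\wh w_j(k)/\wh w_j(0)$, which proves (\ref{dom}). Finally, multiplication by $(d\mu/d\nu)^{1/r}$ is an isometry of $L_r(\mu)$ onto $L_r(\nu)$ commuting with $M$. By Step~1, $M$ is weakly supercyclic on $L_r(\mu)$.
\end{proof}

\section{Flat polynomials: proof of Theorem~\ref{main}}

\subsection{Proofs of Proposition~\ref{rot} and Corollary~\ref{conv}}

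Let $u$ be a weakly supercyclic vector. Then $u\neq0$ almost everywhere, so $\mu'=|u|\mu$ is equivalent to $\mu$. Suppose that $\mu\not\perp\mu*\delta_\zeta$ for some $\zeta\neq1$. Then there is a non-zero measure $\sigma\geq0$ with $\sigma\leq\mu'$ and $\sigma*\delta_\zeta\leq\mu'$. Restricting $\sigma$ to a short arc, we can make these two measures disjointly supported. Write $\sigma=g_1u\mu$ and $\sigma*\delta_\zeta=g_2u\mu$, where $g_1,g_2$ are bounded, non-zero and $g_1g_2=0$. The Fourier coefficients of the two measures have equal moduli. Hence the projective orbit of $u$ lies in the weakly closed set
$$
\Bigl\{x:\Bigl|\int xg_1\,d\mu\Bigr|=\Bigl|\int xg_2\,d\mu\Bigr|\Bigr\}.
$$
This set does not contain $\overline{g_1}$, a contradiction. If $\mu$ had a non-zero absolutely continuous part, continuity of rotations in $L_1(\lambda)$ would give $\mu\not\perp\mu*\delta_\zeta$ for $\zeta$ near $1$. Proposition~\ref{rot} is proved.

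For the corollary it is enough to find $\zeta\neq1$ and a non-zero $\sigma\geq0$ with $\sigma\leq\mu$ and $\sigma*\delta_\zeta\leq\mu$. In the convolution case some factor $\kappa$ has two atoms $a\neq b$, and $\mu=\kappa*\kappa'$, where $\kappa'$ is a weak$^*$ cluster point of the partial convolutions of the other factors. Take $\zeta=b/a$ and let $\sigma$ be a small multiple of $\kappa'*\delta_a$.

In the self-similar case two of the maps, say $S_1$ and $S_2$, have different fixed points and therefore do not commute. For large $k$, the maps $S_1^kS_1S_2$ and $S_1^kS_2S_1$ differ by a constant of modulus in $(0,2\pi)$. The measure $\tau$ dominates positive multiples of its images under both maps, which yields $\sigma$ and $\zeta$. \qed

\subsection{Bounded polynomials with small coefficients}

We use the following inequality of \v Sid\'ak \cite{sid}. The idea of applying it to find a large vector satisfying many linear constraints is due to Gluskin \cite{glu}.

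\begin{thSi}
If $(\xi_1,\dots,\xi_k)$ is a centered real Gaussian vector and $a>0$, then ${\mathbf P}(\max_i|\xi_i|\leq a)\geq\prod_i{\mathbf P}(|\xi_i|\leq a)$.
\end{thSi}

\begin{lemma}\label{flat}
There is $c>0$ with the following property. Let $N\in\N$ and let $W$ be a polynomial with $\deg W\leq N$, $0\leq W\leq1$ and $\wh W(0)\geq1/2$. Then there is a real polynomial $P$ such that $\wh{WP}$ is supported in $\{n:N<|n|\leq4N\}$ and
$$
\|P\|_\infty\leq1,\qquad\max_n|\wh{WP}(n)|\leq N^{-1/2},\qquad\|WP\|_2\geq c.
$$
\end{lemma}

\begin{proof}
Let $P(e^{it})=N^{-1/2}\sum_{k=2N+1}^{3N}\gamma_k\cos kt$, where the $\gamma_k$ are independent standard Gaussian variables. The support condition always holds. Consider the $26N$ Gaussian variables consisting of the values of $P$ at the roots of $z^{20N}=1$ and the real and imaginary parts of
$$
\sqrt N\,\wh{WP}(n)=\frac12\sum_k\gamma_k(\wh W(n-k)+\wh W(n+k)),\qquad N<n\leq4N.
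$$
Since $\|W\|_2\leq1$, all have variance at most $1$. Each therefore lies in $[-1/2,1/2]$ with probability greater than $1/3$. By Theorem~\v S, all do so with probability at least $3^{-26N}$. On this event the coefficient bound holds, and Bernstein's inequality gives $\|P\|_\infty\leq\frac12+\frac{\pi}{20N}\,3N\|P\|_\infty$, whence $\|P\|_\infty\leq1$.

The quantity $N\|WP\|_2^2$ is a quadratic form in the $\gamma_k$ with eigenvalues $b_1,\dots,b_N\in[0,1]$. Since $2k>\deg W^2$, its trace is
$$
\sum_ib_i=\sum_k\|W\cos kt\|_2^2=\frac N2\|W\|_2^2\geq\frac N8.
$$
Using Markov's inequality and $1+ab\geq(1+a)^b$ for $a\geq0$, $0\leq b\leq1$, we obtain
\begin{align*}
{\mathbf P}(\|WP\|_2\leq c)&\leq e^N\E\exp(-c^{-2}N\|WP\|_2^2)\\
&=e^N\prod_i(1+2c^{-2}b_i)^{-1/2}\leq\bigl(e(1+2c^{-2})^{-1/16}\bigr)^N.
\end{align*}
For a small absolute constant $c$ this is less than $3^{-26N}$, so some $P$ has all the required properties.
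\end{proof}

\begin{lemma}\label{mart}
Let $\psi:\N\to(0,\infty)$ be non-increasing with $\sum\psi(n)^2=\infty$. Then there is a real polynomial $Q$ with $\|Q\|_2^2>1/2$ and
\begin{equation}\label{Q}
\|Q\|_\infty\leq1,\qquad\wh Q(0)=0,\qquad|\wh Q(n)|\leq\psi(|n|)\ \text{ for }n\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_j=\min\{1/2,8^{j/2}\psi(8^{j+1})\}$. By the condensation test, $\sum a_j^2=\infty$. Start with $Q_0=0$. Suppose that $Q_j$ is real, satisfies (\ref{Q}) and has degree at most $8^j$. If $\|Q_j\|_2^2>1/2$, we stop. Otherwise apply Lemma~\ref{flat} with $W=1-Q_j^2$ and $N=2\cdot8^j$, and set
$$
Q_{j+1}=Q_j+a_j(1-Q_j^2)P.
$$
Then $|Q_{j+1}|\leq|Q_j|+(1-Q_j^2)/2\leq1$. The new coefficients occur at $2\cdot8^j<|n|\leq8^{j+1}$, and their moduli are at most $a_jN^{-1/2}\leq\psi(8^{j+1})\leq\psi(|n|)$. So $Q_{j+1}$ satisfies (\ref{Q}) and has degree at most $8^{j+1}$. By orthogonality, $1\geq\|Q_{j+1}\|_2^2\geq\|Q_j\|_2^2+c^2a_j^2$. Since $\sum a_j^2=\infty$, the process stops.
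\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $\sum\phi(n)^2<\infty$, then any $\mu$ satisfying (\ref{dom}) is absolutely continuous, and Proposition~\ref{rot} excludes weak supercyclicity.

Suppose that $\sum\phi(n)^2=\infty$ and let $K\in\N$. By monotonicity, $\psi(n)=\phi(K(n+1))$ is not square summable. Take $Q$ from Lemma~\ref{mart} and put $A=\{n\in\N:\wh Q(n)\neq0\}$. As $Q$ is real with mean zero, $\beta=\sum_{n\in A}|\wh Q(n)|^2>1/4$. With $\pi_n=|\wh Q(n)|^2/\beta$, Parseval's identity gives $\|S_\theta\|_2^2=1/\beta<4$. Hence $Q$ is $(2,2)$-admissible. Proposition~\ref{riesz} with $R=D=0$ completes the proof. \qed

\section{Proof of Theorem~\ref{power}: existence}

In this section the $\xi_i$ are independent symmetric random signs, independent of all other random variables. The first of our two tools is the Gin\'e--Zinn inequality, a combination of symmetrization and contraction \cite[Lemma~6.3 and Theorem~4.12]{lt}. The second is Bonami's inequality \cite{bon}.

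\begin{thGZ}
Let $k_1,\dots,k_m$ be independent identically distributed elements of a finite set and $\cal F$ a bounded family of real functions on that set. Then
$$
\E\sup_{f\in\cal F}\sum_i|f(k_i)|\leq m\sup_{f\in\cal F}\E|f(k_1)|+4\,\E\sup_{f\in\cal F}\Bigl|\sum_i\xi_if(k_i)\Bigr|.
$$
\end{thGZ}

\begin{thB}
Let $X=\sum_Ia_I\prod_{i\in I}\xi_i$, where $I$ runs over the subsets of a finite set and $a_I\in\C$. Then $(\E|X|^b)^{2/b}\leq\sum_I(b-1)^{|I|}|a_I|^2$ for $b\geq2$.
\end{thB}

Property (A1) below is a weak form of the conclusion of Bourgain's theorem on $\Lambda(p)$-sets \cite{bou}. We include its short proof.

\begin{lemma}\label{set}
Let $p>4$. There is $C>0$ such that for every large $N$ some set $A\subseteq\{1,\dots,N\}$ of cardinality $m=\lfloor N^{2/p}\rfloor$ satisfies
\begin{itemize}\itemsep=-2pt
\item[\rm(A1)] $\|\sum_{k\in A}a_kz^k\|_p\leq C\sqrt m$ whenever $|a_k|\leq1$;
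\item[\rm(A2)] for each $n\in\Z$, at most $C$ two-element sets $\{k,l\}\subseteq A$ satisfy $n=\pm k\pm l$ for some choice of signs.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_m$ independently and uniformly in $\{1,\dots,N\}$ and let $A$ be the set of their values. They are distinct with probability at least $1-m^2/N$, which tends to $1$.

Let $1/p+1/q=1$ and $Z=\sup_{\|g\|_q\leq1}\sum_i|\re\wh g(k_i)|$. For $\|g\|_q\leq1$, the H\"older and Hausdorff--Young inequalities give $\E|\wh g(k_1)|\leq N^{-1/p}\leq m^{-1/2}$. By Theorem~GZ and Khintchine's inequality,
$$
\E Z\leq\sqrt m+4\,\E\Bigl\|\sum_i\xi_iz^{k_i}\Bigr\|_p\leq(1+4\sqrt p)\sqrt m.
$$
By duality, the norm in (A1) is at most $2Z$. So (A1) holds with probability at least $1/2$ if $C\geq4(1+4\sqrt p)$.

For $|n|\leq2N$, join two different indices $i,j$ by an edge if $n=\pm k_i\pm k_j$. This forces $k_j\in\{|n-k_i|,|n+k_i|\}$. Hence each edge has probability at most $2/N$, and vertex-disjoint edges occur independently. Fix an integer $r$ with $r(1-4/p)>1$. The probability that one of these graphs has $r$ vertex-disjoint edges is at most $(4N+1)(m^2/N)^r\to0$. If this does not happen and the $k_i$ are distinct, then all degrees are at most $2$, and a maximal matching shows that each graph has fewer than $3r$ edges. Thus all requirements hold with positive probability for a suitable $C$.
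\end{proof}

We now prove part (i). Proposition~\ref{riesz} covers all smaller exponents, so after increasing $p$ if necessary we may assume that $p>4$ and $0<s<2/p$. We verify (R1--R3) for $\phi(n)=n^{-s}$. Fix $\epsilon\in(0,1)$ and $K\in\N$, put $T=1/\epsilon$, and fix $b\geq2$ with $1/b<\min\{1/p,2/p-s\}$. Let $N$ be large and take $A,m,C$ from Lemma~\ref{set}.

For $\tau\in\C$ define the polynomials $Y$, $\Pi_\tau$ and $H_\tau$ by
$$
Y(e^{it})=\frac1{\sqrt m}\sum_{k\in A}\xi_k\cos kt,\qquad
\Pi_\tau=\prod_{k\in A}\Bigl(1+\frac{\tau\xi_k\cos kt}{\sqrt m}\Bigr)=1+\tau Y+H_\tau.
$$
For $I\subseteq A$ let $c_I(n)$ be the Fourier coefficients of $\prod_{k\in I}\cos kt$. They are non-negative and their sum over $n$ is $1$. By (A2), $\sum_{|I|=2}c_I(n)\leq C$ for every $n$. Every set of size $l\geq2$ is a disjoint union of a pair and a set of size $l-2$. Therefore
$$
\sum_{|I|=l}c_I(n)^2\leq\sum_{|I|=l}c_I(n)\leq\sum_{|I'|=l-2}\Bigl(c_{I'}*\sum_{|I''|=2}c_{I''}\Bigr)(n)\leq\frac{Cm^{l-2}}{(l-2)!}.
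$$
Since $\wh H_\tau(n)=\sum_{|I|\geq2}(\tau/\sqrt m)^{|I|}c_I(n)\prod_{k\in I}\xi_k$, Theorem~B yields
$$
\bigl(\E|\wh H_\tau(n)|^b\bigr)^{2/b}\leq\sum_{l\geq2}\Bigl(\frac{b|\tau|^2}m\Bigr)^l\frac{Cm^{l-2}}{(l-2)!}=\frac{Cb^2|\tau|^4e^{b|\tau|^2}}{m^2}.
$$
Summing the $b$-th moments over $|n|\leq2N$ and $\tau\in\{\pm i,\pm T\}$, we find signs for which all these coefficients satisfy
$$
|\wh H_\tau(n)|\leq\eta_N:=C'N^{1/b}/m,
$$
with $C'$ independent of $N$. By the choice of $b$, $\eta_N=o(N^{-s})$ and $\eta_N=o(m^{-1/2})$. Fix these signs and put
$$
Q^\circ=\frac{\Pi_i-\Pi_{-i}}{4i},\qquad R^\circ=\frac{\Pi_T-\Pi_{-T}}{4T},\qquad D^\circ=\frac{\Pi_T+\Pi_{-T}}{4T}.
$$
These polynomials are real. The classical Salem--Zygmund bound for Riesz products with imaginary coefficients, $|\Pi_{\pm i}|\leq(1+1/m)^{m/2}<2$, gives $|Q^\circ|\leq1$. For $m\geq T^2$ we have $\Pi_{\pm T}\geq0$ and hence $|R^\circ|\leq D^\circ$. On $[-2N,2N]$, the Fourier coefficients of
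$$
Q^\circ-Y/2,\qquad R^\circ-Y/2,\qquad D^\circ-\epsilon/2
$$
have moduli at most $\eta_N/2$.

Let $Q,R,D$ be the convolutions of $Q^\circ,R^\circ,D^\circ$ with the Fej\'er kernel whose coefficients are $\max\{0,1-|n|/(2N)\}$. The inequalities $|Q|\leq1$ and $|R|\leq D$ persist. For large $N$ we have $\eta_N\leq\min\{\epsilon,(2KN)^{-s}\}$, which gives (R2) and (R3). Moreover, for large $N$ and $k\in A$,
$$
|\wh Q(k)|\geq\frac12\Bigl(\frac1{4\sqrt m}-\eta_N\Bigr)\geq\frac1{10\sqrt m}.
$$
Taking $\pi_k=1/m$ and using (A1), we see that $Q$ is $(p,10C)$-admissible. As $C$ depends only on $p$, Proposition~\ref{riesz} applies. \qed

\section{Proof of Theorem~\ref{power}: non-existence}

\subsection{Two lemmas}

Ball's complex plank theorem \cite{ball} is used in \cite{shk} to rule out weak supercyclicity. We need a variant in which one vector takes care of a whole block of functionals. The use of several functionals at once comes from the Gaussian arguments of \cite{ms,shk}. The extremal argument is in the spirit of Bang's lemma, as used by Nazarov \cite{naz}.

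\begin{lemma}\label{plank}
Let $\HH$ be a complex Hilbert space and $\alpha>0$. For $i\in\N$, let $X_i\subset\HH$ be non-empty finite sets and $y_i\in\HH$. Suppose that $\sum\|y_i\|^2<\infty$ and $|\langle x,y_i\rangle|\geq|X_i|^\alpha$ for all $x\in X_i$. Then there are $m\in\N$ and $g_1,\dots,g_m\in\HH$ such that
$$
\sum_{l=1}^m|\langle x,g_l\rangle|^2\geq1\quad\text{for each }x\in\bigcup_iX_i.
$$
\end{lemma}

\begin{proof}
Choose $m\geq2$ with $d=2m-2\geq1/\alpha$. For $g\in\HH^m$ put $[g,x]=(\langle g_l,x\rangle)_{l=1}^m\in\C^m$ and
$$
U_i(g)=\sum_{x\in X_i}|[g,x]|^{-d}\in(0,\infty].
$$
Fix $N\in\N$ and let $\HH_N$ be the finite dimensional span of the $X_i$ and $y_i$ with $i\leq N$. The function
$$
\Phi(g)=\|g\|^2+\sum_{i\leq N}\|y_i\|^2\min\{3,U_i(g)\}
$$
is continuous and coercive on $\HH_N^m$. Let $g$ be a minimizer. Then $\|g\|^2\leq\Phi(0)\leq3\sum\|y_i\|^2$.

Let $\xi$ be uniformly distributed on the unit sphere of $\C^m=\R^{d+2}$. Newton's formula for the potential of a sphere reads
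$$
\E|w+a\xi|^{-d}=\max\{|w|,|a|\}^{-d}\qquad(w\in\C^m,\ a\in\C).
$$
Fix $i\leq N$ and let $g'=(g_l+\xi_ly_i)_{l=1}^m$, so that $[g',x]=[g,x]+\langle y_i,x\rangle\xi$. The formula gives $\E U_k(g')\leq U_k(g)$ for every $k$, and also $\E U_i(g')\leq|X_i|^{1-\alpha d}\leq1$. Furthermore $\E\|g'\|^2=\|g\|^2+\|y_i\|^2$. Since $\E\min\{3,U\}\leq\min\{3,\E U\}$, we get
$$
0\leq\E\Phi(g')-\Phi(g)\leq\|y_i\|^2\bigl(2-\min\{3,U_i(g)\}\bigr).
$$
As $y_i\neq0$, it follows that $U_i(g)\leq2$. Thus $|[g,x]|\geq1/2$ for $x\in X_i$, $i\leq N$. The minimizers are bounded independently of $N$. Any weak cluster point of them, multiplied by $2$, has the required property.
\end{proof}

\begin{lemma}\label{env}
Let $s>0$ and $\mu\in\PP$. Suppose that $|\wh\mu(n)|\leq C\kappa(n)$ for all $n$, where $\kappa(n)=(1+|n|)^{-s}$. Then for each $h\in L_2(\mu)$ there is a summable sequence $(c_k)_{k\in\Z}$ of positive numbers with
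\begin{equation}\label{maj}
|\wh{h\mu}(n)|^2\leq\sum_{k\in\Z}c_k\kappa(n-k)\quad\text{for all }n\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ has norm at most $1$. Write $a_n=\wh{h\mu}(n)$. Let $\Lambda\subset\Z$ be finite, and let $t_n\geq0$ $(n\in\Lambda)$ satisfy $\sum_nt_n\kappa(n-k)\leq1$ for each $k\in\Lambda$. Put $B=\sum t_n|a_n|^2=\int h\sum t_n\overline{a_n}z^n\,d\mu$. The Cauchy--Schwarz inequality and $2|a_na_k|\leq|a_n|^2+|a_k|^2$ give
$$
B^2\leq C\sum_{n,k\in\Lambda}t_nt_k|a_na_k|\kappa(n-k)\leq C\sum_{n,k\in\Lambda}t_nt_k|a_k|^2\kappa(n-k)\leq CB.
$$
So $B\leq C$ for all such $(t_n)$. By linear programming duality, some non-negative sequence $(c_k)$ supported in $\Lambda$, with sum at most $C$, satisfies (\ref{maj}) for $n\in\Lambda$. Let $\Lambda$ increase to $\Z$ and take a weak$^*$ cluster point in $\ell_1(\Z)$. Since $\kappa\in c_0(\Z)$, it satisfies (\ref{maj}) for all $n$. Adding $2^{-|k|}$ makes its terms positive.
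\end{proof}

\subsection{Proof of part (ii)}

If $p\leq4$, then $s>1/2$, so $\mu$ is absolutely continuous and Proposition~\ref{rot} applies. Let $p>4$ and write $s=2/p+4\delta$ with $\delta>0$.

Take any non-zero $u\in L_p(\mu)$. Since $\wh\mu$ vanishes at infinity, $\mu$ has no atoms. Hence there are $\eta>0$ and disjoint sets $E_0,E_1$ of positive measure on which $|u|\geq\eta$. We shall dominate the sequence $a_n=\int_{E_0}z^n\,d\mu$ using finitely many functionals supported on $E_1$.

Let $(c_k)$ be given by Lemma~\ref{env} for the indicator function of $E_0$. Below, $J$ runs over the dyadic intervals $\{l2^j,\dots,(l+1)2^j-1\}$ with $j\geq1$ and $l\geq0$. Put
$$
c(J)=\sum_{{\rm dist}(k,J)\leq|J|}c_k,\qquad b_J=\bigl(|J|^{\delta-s}c(J)\bigr)^{1/2}.
$$
Group the terms of (\ref{maj}) according to the $j$ for which $2^{j-1}\leq1+|n-k|<2^j$. For $n\geq0$ this gives
\begin{equation}\label{an}
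|a_n|^2\leq2^s\sum_{J\ni n}|J|^{-\delta}b_J^2\leq C_1\sup_{J\ni n}b_J^2,\qquad C_1=2^s\sum_{j\geq1}2^{-j\delta}.
\end{equation}

For each $j\in\N$ choose $B_j\subseteq E_1$, contained in an arc of length $2^{-j}$, with $\mu(B_j)\geq2^{-j}\mu(E_1)/7$. Let $\sigma_j$ be the normalized restriction of $\mu$ to $B_j$. Then
\begin{equation}\label{peak}
|\wh\sigma_j(k)|\geq\cos(1/2)>1/2\quad\text{for }|k|\leq2^j.
\end{equation}
Let $\HH$ be the orthogonal sum of the spaces $L_2(\sigma_j)$, and define
$$
V:L_p(\mu)\to\HH,\qquad Vx=\bigl(2^{-j(1/p+\delta/2)}x/u\bigr)_{j\in\N}.
$$
This operator is bounded, because
$$
\|x/u\|_{L_2(\sigma_j)}\leq\eta^{-1}\mu(B_j)^{-1/p}\|x\|_{L_p(\mu)}\leq\eta^{-1}(7/\mu(E_1))^{1/p}\,2^{j/p}\|x\|_{L_p(\mu)}.
$$
If $|J|=2^j$, let $e_J\in\HH$ be the unit vector given by the function $z^{\min J}$ in the $j$-th summand. Set
$$
X_J=\{b_J^{-1}VM^nu:n\in J\},\qquad y_J=2|J|^{1/p+\delta}b_Je_J.
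$$
By (\ref{peak}), $|\langle x,y_J\rangle|\geq|J|^{\delta/2}\geq|X_J|^{\delta/2}$ for $x\in X_J$. Each $c_k$ enters $c(J)$ for at most three intervals of a given length, so
$$
\sum_J\|y_J\|^2=4\sum_J|J|^{-\delta}c(J)\leq12\sum_{j\geq1}2^{-j\delta}\sum_kc_k<\infty.
$$
Lemma~\ref{plank} provides $g_1,\dots,g_m\in\HH$ with $\sum_l|\langle VM^nu,g_l\rangle|^2\geq b_J^2$ whenever $n\in J$. By (\ref{an}), the projective orbit of $u$ is contained in the weakly closed set
$$
\Bigl\{x\in L_p(\mu):\Bigl|\int_{E_0}\frac xu\,d\mu\Bigr|^2\leq C_1\sum_{l=1}^m|\langle Vx,g_l\rangle|^2\Bigr\}.
$$
Let $x$ equal $u$ on $E_0$ and $0$ elsewhere. Then $Vx=0$, while the integral is $\mu(E_0)>0$. So $x$ lies outside this set, and $u$ is not a weakly supercyclic vector. \qed

\section{Concluding remarks and open problems}

In the proof of Theorem~\ref{main} we have $\mu=\nu$, so the constant function $1$ is a weakly supercyclic vector, as in \cite{shk}. In Theorem~\ref{power}(i) the vector obtained is $(d\mu/d\nu)^{-1/p}$. Part (ii) shows that a measure for which $M$ is weakly supercyclic on every $L_p(\mu)$, $p<\infty$, has no power decay at all.

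For $p>2$ we have found the critical exponent but have not treated the endpoint.

\begin{open}
Let $2<p<\infty$. For which non-increasing $\phi$ is $(\ref{dom})$ compatible with weak supercyclicity of $M$ on $L_p(\mu)$? Is $\phi(n)=n^{-s_p}$ among them?
\end{open}

Shkarin's Question~6.9 in \cite{shk}, on measures with independent support, is not decided by our results.

\begin{thebibliography}{99}\itemsep=-2pt
\bibitem{ball} K.~Ball, The complex plank problem, Bull. London Math. Soc. 33 (2001), 433--442.
\bibitem{bm} F.~Bayart and \'E.~Matheron, Hyponormal operators, weighted shifts and weak forms of supercyclicity, Proc. Edinb. Math. Soc. 49 (2006), 1--15.
\bibitem{book} F.~Bayart and \'E.~Matheron, {\it Dynamics of Linear Operators}, Cambridge University Press, 2009.
\bibitem{bon} A.~Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier 20 (1970), 335--402.
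\bibitem{bou} J.~Bourgain, Bounded orthogonal systems and the $\Lambda(p)$-set problem, Acta Math. 162 (1989), 227--245.
\bibitem{glu} E.~D.~Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, Math. USSR-Sb. 64 (1989), 85--96.
\bibitem{im} O.~S.~Ivashev-Musatov, On Fourier--Stieltjes coefficients of singular functions, Izv. Akad. Nauk SSSR Ser. Mat. 20 (1956), 179--196.
\bibitem{ko2} T.~W.~K\"orner, On the theorem of Iva\v sev-Musatov II, Ann. Inst. Fourier 28 (1978), no.~3, 123--142.
\bibitem{ko3} T.~W.~K\"orner, On the theorem of Iva\v sev-Musatov III, Proc. London Math. Soc. 53 (1986), 143--192.
\bibitem{kub} C.~S.~Kubrusly, Weak supercyclicity: an expository survey, Results Math. 79 (2024); arXiv:2405.02752.
\bibitem{lt} M.~Ledoux and M.~Talagrand, {\it Probability in Banach Spaces}, Springer, 1991.
\bibitem{lim} A.~Limani, Summable analogous to the Ivashev-Musatov theorems, arXiv:2505.08980.
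\bibitem{ms} A.~Montes-Rodr\'\i guez and S.~Shkarin, Non-weakly supercyclic operators, J. Operator Theory 58 (2007), 39--62.
\bibitem{naz} F.~Nazarov, The Bang solution of the coefficient problem, St. Petersburg Math. J. 9 (1998), 407--419.
\bibitem{ow} P.~Ohrysko and M.~Wojciechowski, On the relationships between Fourier--Stieltjes coefficients and spectra of measures, arXiv:1305.3324.
\bibitem{shk} S.~Shkarin, Non-sequential weak supercyclicity and hypercyclicity, J. Funct. Anal. 242 (2007), 37--77; arXiv:1209.1462.
\bibitem{sid} Z.~\v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, J. Amer. Statist. Assoc. 62 (1967), 626--633.
\end{thebibliography}
\end{document}
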